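\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{pt}{}[section]
\newtheorem{thmm}{Theorem}
\newtheorem*{set}{\underline{Setting}}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\W}{\mathcal W}
\newcommand{\uW}{\underline{\mathcal W}}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}

\title[Extension from unions of strata]{Extension from unions of strata of
divisors by H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chi's theorem on extending sections of adjoint bundles
from reduced unions of strata of divisors. H\"ormander's ordinary estimate
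produces extensions with a simple pole along a hyperplane section and with
arbitrarily small residue, and the closedness of coherent submodules removes the
pole. For singular metrics we need a weaker hypothesis than the original proof
does, and no openness theorem.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

This note reproves the qualitative extension theorem of Chi
\cite[Theorem 1]{chi} without passing through a quantitative one. We begin with
the notation needed to state it. Throughout,
\begin{itemize}
\item[-] $X$ is a connected complex manifold with a projective morphism
$\pi\colon X\to T$ to a Stein space;
\item[-] $S_1,\dots,S_q$ are holomorphic line bundles on $X$, each with a nonzero
holomorphic section $\sigma_j$ and a smooth metric $h_j$, and $S_j$ also denotes
the divisor of $\sigma_j$;
\item[-] $(F,h_F)$ is either a holomorphic vector bundle with a smooth metric or a
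holomorphic line bundle with a singular metric.
\end{itemize}
We write $h_F=h_0e^{-\varphi}$ with $h_0$ smooth, taking $\varphi=0$ in the first
case, and $\I(h_F)$ is the multiplier ideal sheaf of $\varphi$. We put
$\theta_F=\ii\Theta_{h_F}$ and $\theta_j=\ii\Theta_{h_j}$. Curvature inequalities
are meant in the sense of Nakano in the first case and of currents in the second,
and factors $\otimes\,\mathrm{id}$ are omitted.

\begin{defi}\label{families}
(1) Let $S=\bigotimes_jS_j$ and $\sigma_S=\prod_j\sigma_j$. For
$J\subseteq\{1,\dots,q\}$, let $S_J=\bigcap_{j\in J}S_j$ and
$\sigma^J=\prod_{j\notin J}\sigma_j$.\\
(2) {\bf (SNC families)} Let $\W$ be a family of analytic sets, none containing
another, such that each $W\in\W$ is an irreducible component of $S_{J_W}$ for some
$J_W\neq\emptyset$. Let $\uW$ be their union, with the reduced structure. We call
$\W$ an {\it snc family} if, at each $x\in\uW$, those $\sigma_j$ which vanish at
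$x$ are represented by part of a coordinate system. Each $W$ is then a connected
component of $S_{J_W}$. Nothing is assumed about the divisors away from $\uW$.\\
(3) {\bf (Derived families)} The snc family $\W'$ consists of the irreducible
components of $\bigcup_{W\in\W}\bigcup_{j\notin J_W}(W\cap S_j)$. We put
$\W^{(0)}=\W$, $\W^{(k+1)}=(\W^{(k)})'$, and
$\W^*=\bigcup_{k=0}^{\dim X}\W^{(k)}$.
\end{defi}

\begin{defi}
The notation $\theta_F\succcurlyeq\pm\theta_j$ means that each point of $X$ has a
neighborhood on which $\theta_F\pm c\,\theta_j\geqslant0$ for some constant $c>0$.
In that case $\theta_F\geqslant0$, and $\varphi$ is taken to be quasi-psh.
\end{defi}

\begin{thmm}\label{main}
Let $\W$ be an snc family, and assume $\theta_F\succcurlyeq\pm\theta_j$ whenever
$j\in J_W$ for some $W\in\W^*$.\\
{\bf (I)} If $h_F$ is smooth, every section of $(K_X\otimes S\otimes F)|_{\uW}$
extends to a section of $K_X\otimes S\otimes F$ on $X$.\\
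{\bf (II)} Let $F$ be a line bundle with a singular metric such that
\begin{itemize}
\item[(a)] $\I(h_F|_W)=\OO_W$ for every $W\in\W^*$, or, more generally,
\item[(b)] for every $\ve\in(0,1)$, the function
$e^{-\varphi}|\sigma_S|^{-2(1-\ve)}$ is integrable near each point of $\uW$.
\end{itemize}
Then every section of $(K_X\otimes S\otimes F)|_{\uW}$ extends to a section of
$\I(h_F)(K_X\otimes S\otimes F)$ on $X$.
\end{thmm}

\begin{rmk}
Two hypotheses that are implicit in \cite{chi} have been made explicit. The
theorem is false if either is simply dropped.

(1) Condition (a) is absent from the printed statement of
\cite[Theorem 1(II)]{chi}. It enters the proof there through
\cite[Lemma 4.1(2)]{chi}, which is applied to every derived family. For a
counterexample without it, let $X$ be the unit disc $\Delta$, with $q=1$,
$\sigma_1=z$, $h_1=1$, $\uW=\{0\}$ and $h_F=|z|^{-2}$. All sections of $\I(h_F)$
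vanish on $\uW$. On the other hand, (b) is strictly weaker than (a), as
$\sigma_1=z_1$ and $\varphi=\log(|z_1|^2+|z_2|^2)$ on $\Delta^2$ show.

(2) In Definition \ref{families}(2) each $S_j$ is smooth along $\uW$, as in the
proof of \cite[Lemma 4.1]{chi}, where the $\sigma_j$ serve as coordinates. To see
that this is needed, blow up $\Delta\times\mathbf P^1$ at two points of
$\{0\}\times\mathbf P^1$, and let $W$ be the strict transform of that fiber. Take
$q=1$, with $S_1$ and $F$ trivial and flat and $\sigma_1$ the coordinate of
$\Delta$. Then $K_X|_W$ is trivial, while $\Gamma(X,K_X)=0$.
\end{rmk}

Chi deduces his result from an $L^2$ extension theorem for unions of strata
\cite[Theorem 3]{chi}. That theorem rests on the twisted estimate and the ODE
method of Guan and Zhou \cite{gz}, followed by the evaluation of a singular
limiting integral. The singular case also uses strong openness \cite{gz2}. We
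bypass this quantitative theorem; we do not reprove it, and our extensions come
with no bound.

The closest relative of our argument is the first proof of the qualitative theorem
of Cao, Demailly, and Matsumura \cite{cdm}, which builds on \cite{dem16} and
concerns line bundles. It solves a twisted $\db$-equation up to an error term,
corrects the error by local solutions, and uses the Hausdorff property of $H^1$.
For singular metrics it adds a resolution of singularities and equisingular
approximation. Chan and Choi \cite{cc} and Chan \cite{chan} extend sections from
unions of lc centers by harmonic theory and residue computations, on compact
K\"ahler manifolds and for metrics with analytic singularities. Chen \cite{chen}
has recently derived the sharp Ohsawa--Takegoshi theorem, for a hyperplane in a
domain of $\mathbf C^n$, by iterating H\"ormander's estimate.

Our technical ingredient involves only one set $J$ at a time, so that the center
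of extension is smooth.

\begin{thmm}\label{one}
Let $J\neq\emptyset$, let $Z$ be a union of connected components of $S_J$, and put
$L=K_X\otimes F\otimes\bigotimes_{j\in J}S_j$. Assume that
\begin{itemize}
\item[(i)] near each point of $Z$, the $\sigma_j$ $(j\in J)$ are represented by
part of a coordinate system;
\item[(ii)] $\theta_F\succcurlyeq\pm\theta_j$ for $j\in J$;
\item[(iii)] for every $\ve\in(0,1)$, the function
$e^{-\varphi}\prod_{j\in J}|\sigma_j|^{-2(1-\ve)}$ is integrable near each point
of $Z$ (this is automatic if $h_F$ is smooth).
\end{itemize}
Then the restriction map $\Gamma(X,\I(h_F)L)\to\Gamma(Z,L|_Z)$ is surjective.
\end{thmm}

The idea is to borrow the missing positivity from a hyperplane section
$H=\{s=0\}$. The weight $|s|^{2\delta}$ adds $\delta$ times a K\"ahler form to the
curvature off $H$, so that the $\db$-equation can be solved exactly by
H\"ormander's theorem. The price is a simple pole along $H$. However, the squared
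norm of the residue is controlled by $\delta$ times the weighted squared norm of
the solution, and this product can be made small. Section \ref{crit} shows that
small residues suffice, and Section \ref{pf2} produces them. Section \ref{pf1}
derives Theorem \ref{main} by dividing by $\sigma^J$. Smooth and singular metrics
are treated together, and the classical results we quote are stated in the
appendix. The local Ohsawa--Takegoshi theorem is used only to check that (a)
implies (b); part (I), and part (II) under (b), are independent of it.

Several ingredients are borrowed. Successive correction along the strata is the
strategy of \cite{chi}, attributed there to Demailly, and the logarithmic terms of
our weight \eqref{psi} are Chi's weight for a single $J$. Truncating a smooth
extension, and concluding by approximation and closedness, come from
\cite{dem16,cdm}. The bounded term of \eqref{psi} is a standard device, used for
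instance in the first step of \cite{chen}. Recovering a residue from a weighted
integral is classical; compare \cite{cc}. What we have not seen elsewhere is the
use of a pole with small residue in place of the twisted estimate.

\section{{\bf A criterion for extension of holomorphic sections}}\label{crit}

\begin{set}
Let $B\Subset B'$ be concentric balls in $\mathbf C^m$, with coordinate $t$. Let
$X'$ be a closed submanifold of $B'\times\mathbf P^N$. In this section $X$ denotes
the part of $X'$ over $B$, which need not be connected. On $X'$ we are given a
holomorphic vector bundle $L$ with a smooth metric, a coherent ideal $\I$, and a
closed submanifold $Z$. Their restrictions to $X$ keep the same names.

Give $A=\OO_{\mathbf P^N}(1)$ the Fubini--Study metric multiplied by $e^{-|t|^2}$.
Its curvature $\omega$ is a K\"ahler form, with volume form $dV$. Fix a linear form
$s\in\Gamma(X',A)$ with $|s|\leqslant1$ such that, on $X'$,
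\begin{itemize}
\item[(H1)] $ds\neq0$ along $H=\{s=0\}$;
\item[(H2)] $H\cap Z$ is nowhere dense in $Z$;
\item[(H3)] $s$ is a nonzerodivisor on $\OO/\I$.
\end{itemize}
\end{set}

Such an $s$ exists. By Sard's theorem almost every linear form satisfies (H1).
Conditions (H2) and (H3) hold once $s$ is nonzero at one chosen point of each
component of $Z$ and of each associated subvariety of $\I$ (Theorem
\ref{sheaves}(4)). This excludes only countably many hyperplanes in the space of
linear forms.

\begin{lem}\label{criterion}
Let $u\in\Gamma(Z,L|_Z)$. Suppose that there are numbers $\delta_\nu\in(0,1]$ and
sections $f_\nu\in\Gamma(X,\I L\otimes A)$ with $f_\nu|_Z=su$ and
$$
\delta_\nu\int_X|f_\nu|^2\,|s|^{2\delta_\nu-2}\,dV\longrightarrow0 .
$$
Then $u$ extends to a section of $\I L$ on $X$.
\end{lem}

\begin{proof}
Near a point of $H$ choose a coordinate polydisc $\Delta\times\Delta'$, and frames
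in which $s=z_1$. Since $\int_\Delta|z_1|^{2\delta-2}=\pi/\delta$, the sub-mean
value inequality on the circles $|z_1|=\mathrm{const}$ gives
$$
\pi\int_{\Delta'}|f_\nu(0,z')|^2\leqslant
\delta_\nu\int_{\Delta\times\Delta'}|f_\nu|^2\,|z_1|^{2\delta_\nu-2}
$$
for the Euclidean norms and measures. These are comparable with the given ones,
uniformly in $\nu$. Hence $f_\nu|_H\to0$ in $L^2_{\mathrm{loc}}$, and so locally
uniformly.

Apply Lemma \ref{closed} to the disjoint union $Y=Z\sqcup H$, the bundle
$(L\otimes A)|_Y$, and the image $\mathcal M$ of the direct image of
$\I L\otimes A$ under restriction. By Cartan's Theorem B, $\Gamma(B,\mathcal M)$ is
the set of pairs $(f|_Z,f|_H)$ with $f\in\Gamma(X,\I L\otimes A)$. This set is
therefore closed, and it contains the limit $(su,0)$. So there is such an $f$ with
$f|_Z=su$ and $f|_H=0$. The quotient $U=f/s$ is holomorphic by (H1), equals $u$ on
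$Z$ by (H2), and is a section of $\I L$ by (H3).
\end{proof}

\section{{\bf Proof of Theorem \ref{one}}}\label{pf2}

Fix $u\in\Gamma(Z,L|_Z)$ and renumber so that $J=\{1,\dots,k\}$.

\begin{pt}[{\bf Localizing on the base}]
The map $\pi_*(\I(h_F)L)\to\pi_*(L|_Z)$ is a morphism of coherent sheaves on the
Stein space $T$. By Theorem B it is enough to extend $u$ over a neighborhood of
each point of $T$. As $\pi$ is projective, we may thus work in the setting of
Section \ref{crit}, with $\I=\I(h_F)$ and with all data defined near the compact
set $\overline X\subseteq X'$. Norms $|\cdot|$ refer to the smooth metrics
$\omega$, $h_0$, $h_j$ and that of $A$.

By compactness, $\varphi$ is bounded above and there is $c\in(0,1)$ with
$\theta_F\pm c\,\theta_j\geqslant0$ on $X$ for all $j\in J$. Taking convex
combinations, we get for continuous real functions $a_j$ on an open subset of $X$
\begin{equation}\label{convex}
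\theta_F+\sum_{j\in J}a_j\theta_j\geqslant0\quad\text{whenever}\quad
\sum_{j\in J}|a_j|\leqslant c .
\end{equation}
After multiplying the $h_j$ by constants we may assume that
$\rho:=\sum_{j\in J}|\sigma_j|^2\leqslant1$. The manifold $X\setminus H$ is closed
in $B\times\mathbf C^N$, hence Stein. Removing divisors preserves this property, so
$$
\Omega=X\setminus(H\cup S_1\cup\dots\cup S_k)
$$
is Stein.
\end{pt}

\begin{pt}[{\bf Choosing the weight}]
Fix $\ve=c/(2k+1)$ and put
\begin{equation}\label{psi}
\psi=(1-\ve)\sum_{j\in J}\log|\sigma_j|^2+k\ve\log\rho+\ve\rho .
\end{equation}
Since $|\sigma_j|^2\leqslant\rho\leqslant1$ and $k\ve<1$, we have
\begin{equation}\label{size}
1\leqslant\rho^{-k}\leqslant e^{1-\psi}
\qquad\text{and}\qquad
\rho\,e^{-\psi}\leqslant\prod_{j\in J}|\sigma_j|^{-2(1-\ve)} .
\end{equation}
On $\Omega$ we have $\ii\partial\db\log|\sigma_j|^2=-\theta_j$. The convexity of
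the function $\log\sum_je^{x_j}$ gives the first of the relations
$$
\ii\partial\db\log\rho\geqslant-\sum_{j\in J}\frac{|\sigma_j|^2}{\rho}\,\theta_j,
\qquad
\partial\db\rho=\rho\,\partial\db\log\rho+\frac{\partial\rho\wedge\db\rho}{\rho},
$$
and the second is an identity. Therefore
$$
\theta_F+\sum_{j\in J}\theta_j+\ii\partial\db\psi\geqslant
\theta_F+\sum_{j\in J}\ve\Big(1-(k+\rho)\frac{|\sigma_j|^2}{\rho}\Big)\theta_j
+\ve\ii\partial\rho\wedge\db\rho .
$$
The absolute values of the coefficients of the $\theta_j$ on the right add up to at
most $(2k+1)\ve=c$, so \eqref{convex} applies. Also
$-\ii\partial\db\log|s|^2=\omega$ on $\Omega$. Thus, for every $\delta>0$, the
metric $h_0h_1\cdots h_k\,e^{-\varphi-\psi}|s|^{2\delta}$ on
$F\otimes\bigotimes_{j\in J}S_j$ has curvature at least
\begin{equation}\label{gamma}
\gamma:=\ve\ii\partial\rho\wedge\db\rho+\delta\,\omega\qquad\text{on }\Omega .
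\end{equation}
\end{pt}

\begin{pt}[{\bf A smooth extension}]
Cover $\overline X$ by finitely many open sets $O_\alpha\subseteq X'$, each carrying
a holomorphic section $u_\alpha$ of $L$, and each of one of two kinds.
\begin{itemize}
\item[-] $O_\alpha$ is a chart as in (i), $S_J\cap O_\alpha\subseteq Z$, the
function in (iii) is integrable on $O_\alpha$ for our $\ve$, and $u_\alpha=u$ on
$Z\cap O_\alpha$.
\item[-] $O_\alpha$ is disjoint from $Z$, and $u_\alpha=0$.
\end{itemize}
This is possible because $Z$ is open and closed in $S_J$. An overlap of two sets of
different kinds misses $S_J$. So in all cases $u_\beta-u_\alpha$ lies locally in the
ideal generated by $\sigma_1,\dots,\sigma_k$. Let $\{\lambda_\alpha\}$ be a
subordinate partition of unity near $\overline X$, and put
$\widetilde u=\sum_\alpha\lambda_\alpha u_\alpha$. On $O_\alpha$ we have
$\widetilde u-u_\alpha=\sum_\beta\lambda_\beta(u_\beta-u_\alpha)$. Hence, locally
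on $O_\alpha\cap\overline X$,
\begin{equation}\label{order}
|\widetilde u-u_\alpha|^2=O(\rho)\qquad\text{and}\qquad
|\db\widetilde u|^2=O(\rho).
\end{equation}
The support of $\widetilde u$ is covered by sets of the first kind. So (iii),
\eqref{size} and \eqref{order} show that
\begin{equation}\label{finite}
|\widetilde u|^2e^{-\varphi},\qquad
\rho\,|\widetilde u|^2e^{-\varphi-\psi},\qquad
|\db\widetilde u|^2e^{-\varphi-\psi}\qquad\text{are integrable on }X .
\end{equation}
\end{pt}

\begin{pt}[{\bf Solving the $\db$-equation}]
Fix a smooth function $\chi\colon\mathbf R\to[0,1]$ equal to $1$ on
$(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $0<r<1$ put $\delta=r^4$ and
$$
\eta=\db\big(\chi(\rho/r)\,\widetilde u\big)
=r^{-1}\chi'(\rho/r)\,\db\rho\otimes\widetilde u+\chi(\rho/r)\,\db\widetilde u .
$$
By \eqref{gamma}, $|\db\rho|^2_\gamma\leqslant1/\ve$ and
$|\db\widetilde u|^2_\gamma\leqslant|\db\widetilde u|^2/\delta$. The first bound is
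the essential point: it does not deteriorate as $\delta\to0$. Since
$1\leqslant2\rho/r$ wherever $\chi'(\rho/r)\neq0$, we get
$$
|\eta|_\gamma^2\leqslant Cr^{-3}\rho\,|\widetilde u|^2
+2\delta^{-1}\mathbf 1_{\{\rho\leqslant r\}}|\db\widetilde u|^2 ,
$$
where $C$, like $C'$ below, is independent of $r$. By Theorem \ref{hormander},
\eqref{finite} and $|s|\leqslant1$, there is a section $v_r$ of $L$ on $\Omega$ with
$\db v_r=\eta$ and
\begin{equation}\label{small}
\delta\int_\Omega|v_r|^2e^{-\varphi-\psi}|s|^{2\delta}\,dV\leqslant
C'r+2\int_{\{\rho\leqslant r\}}|\db\widetilde u|^2e^{-\varphi-\psi}\,dV .
\end{equation}
The right side tends to $0$ as $r\to0$, by \eqref{finite} and dominated
convergence.
\end{pt}

\begin{pt}[{\bf Applying the criterion}]
The section $f_r=s\big(\chi(\rho/r)\widetilde u-v_r\big)$ of $L\otimes A$ is
holomorphic on $\Omega$. By \eqref{size}, \eqref{finite} and \eqref{small},
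\begin{equation}\label{residue}
\begin{split}
&\delta\int_\Omega|f_r|^2e^{-\varphi}|s|^{2\delta-2}\,dV\\
&\qquad\leqslant2\delta\int_X|\widetilde u|^2e^{-\varphi}\,dV
+2e\,\delta\int_\Omega|v_r|^2e^{-\varphi-\psi}|s|^{2\delta}\,dV
\longrightarrow0\quad(r\to0).
\end{split}
\end{equation}
Now $|s|^{2\delta-2}\geqslant1$, and $e^{-\varphi}$ has a positive lower bound. So
$f_r$ is square integrable and extends holomorphically to $X$, as a section of
$\I(h_F)L\otimes A$.

Near a point of $(Z\setminus H)\cap O_\alpha$ we have $\chi(\rho/r)=1$, so that
$$
f_r/s-u_\alpha=(\widetilde u-u_\alpha)-v_r .
$$
Both terms on the right are locally square integrable against $\rho^{-k}$. For the
first this follows from \eqref{order}, as $\rho^{1-k}$ is locally integrable by
(i). For the second it follows from \eqref{size} and \eqref{small}. But $\rho^{-k}$
is integrable near no point of $Z$, so the holomorphic section on the left vanishes
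on $Z$. Thus $f_r=su$ on $Z\setminus H$, and hence on $Z$ by (H2). In view of
\eqref{residue}, Lemma \ref{criterion} applies and gives the required extension of
$u$.\qed
\end{pt}

\section{{\bf Proof of Theorem \ref{main}}}\label{pf1}

We first put the hypotheses in the form required by Theorem \ref{one}.

\begin{lem}\label{hyp}
(1) Each $x\in\uW$ lies on some $W\in\W^*$ with $J_W=\{j\,|\,x\in S_j\}$. In
particular $\theta_F\succcurlyeq\pm\theta_j$ whenever $S_j$ meets $\uW$.\\
(2) Condition (a) implies condition (b).
\end{lem}

\begin{proof}
(1) The members of $\W^{(l)}$ have codimension at least $l$. So there is a largest
$l\leqslant\dim X$ such that $x$ lies on some $W\in\W^{(l)}$. If $x\in S_j$ for some
$j\notin J_W$, then $x$ lies on a member of $\W^{(l+1)}$, a contradiction.

(2) Take $x$ and $W$ as in (1). Choose coordinates $(z_1,\dots,z_k,z')$ centered at
$x$ in which $\sigma_S=z_1\cdots z_k$ and $W=\{z_1=\dots=z_k=0\}$. After adding a
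smooth function we may assume that $\varphi$ is psh. For an integer
$p\geqslant1/\ve$ put $\phi(w,z')=\varphi(w_1^p,\dots,w_k^p,z')$. By (a),
$e^{-\phi(0,\cdot)}$ is integrable near $0$. Applying Theorem \ref{ot} $k$ times, we
extend the constant $1$ from $\{w=0\}$ to a holomorphic function $g$ on a small
polydisc with $\int|g|^2e^{-\phi}<\infty$. As $g(0)=1$, the function $e^{-\phi}$ is
integrable near $0$. The substitution $z_i=w_i^p$ turns this into the integrability
of $e^{-\varphi}|z_1\cdots z_k|^{-2(1-1/p)}$ near $0$, which gives (b).
\end{proof}

We may therefore assume (b). It also holds in case (I), where $\varphi=0$ and
$\I(h_F)=\OO_X$.

For $J\neq\emptyset$ let $Z_J$ be the union of those connected components of $S_J$
which are contained in $\uW$. Then
$$
\uW=\bigcup_JZ_J\qquad\text{and}\qquad Z_J\cap S_j\subseteq Z_{J\cup\{j\}} .
$$
The inclusion holds because a connected component of $S_{J\cup\{j\}}$ which meets
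$Z_J$ is contained in $Z_J$. Every nonempty $Z_J$ satisfies the hypotheses of
Theorem \ref{one}: (i) holds since $\W$ is snc, (ii) by Lemma \ref{hyp}(1), and
(iii) by (b).

List the nonempty subsets of $\{1,\dots,q\}$ as $J_1,\dots,J_M$, in order of
nonincreasing cardinality. Let $u$ be a section of
$(K_X\otimes S\otimes F)|_{\uW}$. Starting from $U_0=0$, we construct
$$
U_l\in\Gamma\big(X,\I(h_F)(K_X\otimes S\otimes F)\big)\quad\text{with}\quad
U_l=u\ \text{ on }\ Z_{J_1}\cup\dots\cup Z_{J_l}.
$$
Suppose $U_{l-1}$ is given, and write $J=J_l$. If $Z_J$ is empty, let
$U_l=U_{l-1}$. Otherwise, note that for $j\notin J$ the set $J\cup\{j\}$ precedes
$J$ in the list, so $u-U_{l-1}$ vanishes on $Z_J\cap S_j$. The divisor of $\sigma^J$
on the manifold $Z_J$ is reduced, since $\W$ is snc. Hence
$$
(u-U_{l-1})|_{Z_J}=\sigma^Jw
$$
for a holomorphic section $w$ of $L=K_X\otimes F\otimes\bigotimes_{j\in J}S_j$ on
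$Z_J$. Theorem \ref{one} extends $w$ to some $\widehat w\in\Gamma(X,\I(h_F)L)$. Put
$$
U_l=U_{l-1}+\sigma^J\widehat w .
$$
Then $U_l=u$ on $Z_J$. For $i<l$ the set $J_i$ is not contained in $J$, so
$\sigma^J$ vanishes on $Z_{J_i}$, and $U_l=U_{l-1}=u$ there. This completes the
induction. Since $\uW$ is reduced, $U_M$ extends $u$.\qed

\appendix

\section{{\bf Preliminaries on $L^2$ estimates and coherent sheaves}}

\begin{thm}[{H\"ormander \cite{hor}; Demailly \cite[Th\'eor\`emes 4.1 and
5.1]{dem82}}]\label{hormander}
Let $\Omega$ be a Stein manifold with a K\"ahler form $\omega$. Let $(E,h)$ be a
holomorphic vector bundle with a smooth metric, or a holomorphic line bundle with a
singular metric. Assume $\ii\Theta_h\geqslant\gamma$ for a smooth positive definite
$(1,1)$-form $\gamma$, not necessarily closed. Let $\eta$ be a smooth $\db$-closed
$(0,1)$-form with values in $K_\Omega\otimes E$. Then there is $v$ with $\db v=\eta$
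and
$$
\int_\Omega|v|^2_h\,dV_\omega\leqslant\int_\Omega|\eta|^2_{\gamma,h}\,dV_\omega ,
$$
provided the right side is finite. Here the factor $K_\Omega$ is measured by
$\omega$, and the $(0,1)$-factor by $\gamma$.
\end{thm}

The next result is needed only in Lemma \ref{hyp}(2). A one-page proof from
H\"ormander's estimate is in \cite{chen}.

\begin{thm}[Ohsawa--Takegoshi \cite{ot}]\label{ot}
Let $\phi$ be psh on a bounded polydisc $D$ centered at $0$, and let
$D_0=D\cap\{z_1=0\}$. Every holomorphic function in $L^2(D_0,e^{-\phi})$ extends to
a holomorphic function in $L^2(D,e^{-\phi})$.
\end{thm}

\begin{thm}\label{sheaves}
(1) (Grauert \cite{gr}) The direct image of a coherent sheaf under a proper
holomorphic map is coherent.\\
(2) (Cartan \cite{gr2}) On a Stein space a coherent sheaf is generated by its global
sections (Theorem A) and has no higher cohomology (Theorem B). The sections of a
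coherent subsheaf of $\OO_B^l$ on a ball $B$ form a closed subspace of $\OO(B)^l$
(closure theorem).\\
(3) (Nadel \cite{nadel}) The multiplier ideal sheaf of a quasi-psh function is
coherent.\\
(4) (Siu \cite{siu}) A coherent ideal $\I$ has a locally finite family of
irreducible associated subvarieties. A section of a line bundle which vanishes
identically on none of them is a nonzerodivisor on $\OO/\I$.
\end{thm}

We also use the following standard consequence; compare the discussion in
\cite[Section 1]{cdm}.

\begin{lem}\label{closed}
Let $B\Subset B'$ be balls, $p\colon Y\to B'$ a proper holomorphic map from a
complex manifold, $G$ a holomorphic vector bundle on $Y$, and
$\mathcal M\subseteq p_*G$ a coherent subsheaf. Then $\Gamma(B,\mathcal M)$ is
closed in $\Gamma(p^{-1}(B),G)$ for locally uniform convergence.
\end{lem}

\begin{proof}
The sheaf $p_*G$ is coherent, so finitely many sections $g_1,\dots,g_l$ generate it
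over $B$. By Theorem B, the continuous linear map
$$
\Phi\colon\OO(B)^l\longrightarrow\Gamma(p^{-1}(B),G),\qquad
(a_i)\longmapsto\sum_i(a_i\circ p)\,g_i ,
$$
is surjective. Both spaces are Fr\'echet, so $\Phi$ is open. The preimage of
$\Gamma(B,\mathcal M)$ is the space of sections of a coherent subsheaf of $\OO_B^l$,
and hence is closed. Its complement is mapped by $\Phi$ onto the complement of
$\Gamma(B,\mathcal M)$, which is therefore open.
\end{proof}

\end{document}
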